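\documentclass[a4paper,10pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
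\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Parabolic Calder\'on problems with measurable conductivities]
{The Calder\'on problem for local and nonlocal parabolic operators with bounded measurable conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calder\'on problem for $\p_t-\nabla\cdot(\sigma\nabla)$ and for its fractional powers in dimension $n\ge3$, when the scalar conductivity $\sigma$ is only bounded and measurable. In this class the static problem is known to have counterexamples. We prove that, for every bounded measurable function $\beta$ and every admissible $\kappa$ outside a set of logarithmic capacity zero, the conductivity $1+\kappa\beta$ is determined by its parabolic Cauchy data among all bounded measurable scalar conductivities. In particular, every measurable inclusion is determined for all contrasts outside a set of Hausdorff dimension zero, and uniqueness is prevalent in $L^\infty$. The proof needs neither unique continuation nor complex geometrical optics solutions in the unknown medium. It rests on a Fredholm determinant whose logarithm is subharmonic in both the frequency and the contrast.

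\medskip
\noindent{\bf Keywords.} Calder\'on problem, nonlocal parabolic operators, measurable coefficients, global uniqueness, Fredholm determinants, polar sets.

\noindent{\bf Mathematics Subject Classification (2020)}: 35R30, 35R11, 35P20, 31A15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec 1}

This work concerns inverse problems for parabolic operators whose conductivity has no regularity at all. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $T>0$. We write $\Sigma:=\p\Omega$, $\Omega_e:=\R^n\setminus\overline\Omega$, and $B_T:=(-T,T)\times B$ for $B\subset\R^n$. The class of conductivities is the one proposed by Calder\'on \cite{Cal80},
\[
L^\infty_+(\Omega):=\{\sigma\in L^\infty(\Omega;\R):\ \essinf\sigma>0\}.
\]
For $\sigma\in L^\infty_+(\Omega)$ put $\cH:=\p_t-\nabla\cdot(\sigma\nabla)$. The local problem is
\begin{equation}\label{local}
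\begin{cases}
\cH v=0&\text{in }\Omega_T,\\
v=f&\text{on }\Sigma_T,\\
v(-T,\cdot)=0&\text{in }\Omega,
\end{cases}
\end{equation}
and its lateral Cauchy data are
\[
\mathcal C_{\Sigma_T}:=\big\{(f,\ \sigma\p_\nu v|_{\Sigma_T}):\ f\in C_c^\infty((-T,T);H^{1/2}(\Sigma))\big\}.
\]
For the nonlocal problem we extend $\sigma$ by $1$ to $\R^n$, fix $s\in(0,1)$, and solve
\begin{equation}\label{nonlocal}
\begin{cases}
\cH^su=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{for }t\le-T.
\end{cases}
\end{equation}
The exterior partial Cauchy data on a nonempty open set $W\subset\Omega_e$ are
\[
\mathcal C_{W_T}:=\big\{(f,\ \cH^su|_{W_T}):\ f\in C_c^\infty(W_T)\big\}.
\]
Precise definitions are given in Section \ref{Sec 2}. We consider two questions.
\begin{itemize}
\item[\textbf{(1)}] \textbf{The local problem.} Is $\sigma\in L^\infty_+(\Omega)$ determined by $\mathcal C_{\Sigma_T}$?
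\item[\textbf{(2)}] \textbf{The nonlocal problem.} Is $\sigma\in L^\infty_+(\Omega)$ determined by $\mathcal C_{W_T}$?
\end{itemize}
We show that both have a positive answer, apart from a set of conductivities that is negligible in a very strong sense.

\medskip
\noindent$\bullet$ \textbf{Literature review.}
The fractional Calder\'on problem originates in \cite{GSU20}, and its space-time version in \cite{LLR20}. Leading coefficients were reached by reducing nonlocal data to local data. This was done in \cite{GU21,CGRU23} for elliptic operators, and by Lin, Lin and Uhlmann \cite{LLU22,LLU23} for $\cH^s$. The work \cite{LLU22}, which is our starting point, treats \textbf{(1)} and \textbf{(2)} for Lipschitz conductivities. Smooth anisotropic coefficients are recovered from fractional data in \cite{FGKU21,FGKRSU25,FKU26}. Bounded measurable coefficients are considered in \cite{UZ26} for the fractional conductivity equation. That is a different operator, whose kernel contains the conductivity explicitly.

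A reduction is only as useful as the local theorem behind it, and for $n\ge3$ there are two main sources of such theorems. The first is the static problem. Uniqueness holds there for smooth conductivities \cite{SU87}, for $C^1$ and Lipschitz ones \cite{HT13,CR16}, and, according to the recent preprint \cite{CJLT26}, in $W^{1,2}\cap L^\infty_+$. Inclusions with regular boundary are treated in \cite{Isa88}, and smooth anisotropic uniqueness has been announced in \cite{Ope26b}. The whole class $L^\infty_+$ is allowed in the plane \cite{AP06}. In three dimensions it is not: two distinct conductivities in $L^\infty_+$ with the same static data are constructed in \cite{Ope26a}. The second source consists of methods for spectral or time-dependent data \cite{NSU88,BK92,CK01}. These depend on complex geometrical optics solutions or on unique continuation \cite{Tat95} inside the medium, and neither tool is available for measurable coefficients. We know of no earlier uniqueness theorem for \textbf{(1)} or \textbf{(2)} in dimension $n\ge3$ in which the spatial structure of the conductivity is arbitrary.

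\medskip
Our results are stated in the following setting.
\begin{itemize}
\item[\textbf{(S)}] Let $n\ge3$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and let $T>0$. For $\sigma_1,\sigma_2\in L^\infty_+(\Omega)$, the corresponding data are denoted by $\mathcal C^{(j)}_{\Sigma_T}$ and $\mathcal C^{(j)}_{W_T}$. Whenever nonlocal data are used, we also assume that $\Omega_e$ is connected and that $\sigma_1=\sigma_2=1$ near $\Sigma$. The order $s\in(0,1)$ and the nonempty open set $W\subset\Omega_e$ are arbitrary.
\end{itemize}
A subset of $\C$ is \emph{polar} if it is contained in a Borel set of logarithmic capacity zero. Such a set has Hausdorff dimension zero.

\begin{thm}[Global uniqueness]\label{T1}
For every $\beta\in L^\infty(\Omega;\R)$ there is a polar set $E\subset\R$, depending only on $\beta$ and $\Omega$, with the following property. In the setting $\mathbf{(S)}$, let $\sigma_1=1+\kappa\beta\in L^\infty_+(\Omega)$ with $\kappa\in\R\setminus E$, and let $\sigma_2\in L^\infty_+(\Omega)$ be arbitrary. If
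\[
\mathcal C^{(1)}_{\Sigma_T}=\mathcal C^{(2)}_{\Sigma_T}
\qquad\text{or}\qquad
\mathcal C^{(1)}_{W_T}=\mathcal C^{(2)}_{W_T},
\]
then $\sigma_1=\sigma_2$ almost everywhere in $\Omega$.
\end{thm}

There is no smallness assumption, and the exceptional set does not depend on the competitor $\sigma_2$. The theorem follows from a statement in the frequency domain, which also allows an unknown heat capacity. For $\sigma,\rho\in L^\infty_+(\Omega)$ and $\lambda>0$, let $\Lambda_{\sigma,\rho}(\lambda)$ be the Dirichlet-to-Neumann (DN) map of
\begin{equation}\label{freq}
-\nabla\cdot(\sigma\nabla v)+\lambda\rho v=0\quad\text{in }\Omega.
\end{equation}

\begin{thm}\label{T2}
Let $n\ge3$. There is a set $\cG\subset L^\infty_+(\Omega)$ with the following properties.
\begin{itemize}
\item[(a)] Let $\sigma_1\in\cG$ and $\sigma_2,\rho_1,\rho_2\in L^\infty_+(\Omega)$. If $\Lambda_{\sigma_1,\rho_1}(\lambda)=\Lambda_{\sigma_2,\rho_2}(\lambda)$ for all $\lambda>0$, then $\sigma_1/\rho_1=\sigma_2/\rho_2$ almost everywhere.
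\item[(b)] $\cG$ is a $G_\delta$ set for the $L^\infty$ norm. It contains $1$ and is invariant under multiplication by positive constants.
\item[(c)] If $\sigma\in\cG$ and $\beta\in L^\infty(\Omega;\R)$, then $\{\kappa\in\R:\ \sigma+\kappa\beta\in L^\infty_+(\Omega)\setminus\cG\}$ is polar.
\end{itemize}
\end{thm}

Since $(\sigma/\rho)^{1/2}$ is the wave speed of the medium, (a) is also a result on Gel'fand's problem for the acoustic equation. The following consequences show how large $\cG$ is.

\begin{cor}\label{Cor}
The conclusion of Theorem \ref{T1} holds for every $\sigma_1\in\cG$. Moreover:
\begin{itemize}
\item[(a)] For every measurable set $D\subset\Omega$, one has $1+(k-1)\chi_D\in\cG$ for all $k>0$ outside a polar set.
\item[(b)] For every $\sigma\in L^\infty_+(\Omega)$, one has $\sigma+\kappa\in\cG$ for all $\kappa>-\essinf\sigma$ outside a polar set. Hence $\cG$ is dense in $L^\infty_+(\Omega)$ for the uniform norm, and it is prevalent there in the sense of \cite{HSY92}.
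\end{itemize}
\end{cor}

The nonlocal part of Theorem \ref{T1} requires a reduction that is valid without regularity.

\begin{thm}\label{T3}
In the setting $\mathbf{(S)}$, if $\mathcal C^{(1)}_{W_T}=\mathcal C^{(2)}_{W_T}$, then $\Lambda_{\sigma_1,1}(\lambda)=\Lambda_{\sigma_2,1}(\lambda)$ for all $\lambda>0$.
\end{thm}

We do not know whether $E$ can be taken empty in Theorem \ref{T1}. Thus \textbf{(1)} and \textbf{(2)} remain open for the exceptional conductivities.

Let us describe the proof of Theorem \ref{T2}. We place the medium in a torus, conjugate the operator by $e^{x_1/h}$, and form a regularized determinant $F(z)$, where $z/h^2$ is the spectral parameter. The DN maps determine the ratio of this determinant to its unconjugated version. For every measurable medium, $h^n\log|F(z)|$ is asymptotically bounded \emph{from above} by a phase space integral. The lower bound is the difficult part, and it plays the role of a Carleman estimate. Two observations allow us to proceed.
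\begin{itemize}
\item At $z=0$ the upper bound is a \emph{harmonic} function of the complex contrast $\kappa$, because the conductivity is scalar. It is attained at $\kappa=0$. By the maximum principle it is attained for all $\kappa$ outside a polar set.
\item Suppose that two media have the same data and that the bound is attained at $z=0$ for one of them. Subharmonicity in $z$ then forces the two upper bounds, after normalization, to have the same slope at $z=0$. This slope is a multiple of $\int\rho/\sigma$.
\end{itemize}
Applying this after an inversion gives a Riesz potential of $\rho/\sigma$, which determines $\rho/\sigma$.

Several ingredients come from elsewhere. Complex quasimomenta go back to Thomas \cite{Tho73}, and the periodic form of the estimate of \cite{SU87} is due to H\"ahner \cite{Hah96}. Phase space upper bounds for determinants appear, for smooth symbols, in Melin and Sj\"ostrand \cite{MS02}. The passage to measurable coefficients in Weyl asymptotics follows Birman and Solomyak \cite{BS80}. Propagating a lower bound from one example to the complement of a pluripolar set is the method of Christiansen \cite{Chr05} for counting resonances; see also \cite{DV14}. Generic uniqueness for the planar Schr\"odinger problem was proved in \cite{SunU91}. To our knowledge, the two observations above and their use in an inverse problem are new.

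The rest of the paper has four sections. Section \ref{Sec 2} sets up the forward problems and recalls some facts on determinants and subharmonic functions. Section \ref{Sec 3}, which is the core of the paper, studies the conjugated operator. Theorem \ref{T3} is proved in Section \ref{Sec 4}, and the uniqueness results in Section \ref{Sec 5}.

\section{Preliminaries}\label{Sec 2}

\subsection{The local problem}
The map $\Lambda_{\sigma,\rho}(\lambda):H^{1/2}(\Sigma)\to H^{-1/2}(\Sigma)$ is defined by
\[
\ip{\Lambda_{\sigma,\rho}(\lambda)b,\phi|_\Sigma}=\int_\Omega(\sigma\nabla v\cdot\nabla\phi+\lambda\rho v\phi)\,dx,\qquad\phi\in H^1(\Omega),
\]
where $v\in H^1(\Omega)$ solves \eqref{freq} with trace $b$. For $f\in C_c^\infty((-T,T);H^{1/2}(\Sigma))$, the solution of \eqref{local} is smooth in $t$ with values in $H^1(\Omega)$. Its flux is defined by
\[
\ip{\sigma\p_\nu v(t),\phi|_\Sigma}=\int_\Omega(\p_tv\,\phi+\sigma\nabla v\cdot\nabla\phi)\,dx.
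\]

\begin{lem}\label{Lem: lateral}
If $\mathcal C^{(1)}_{\Sigma_T}=\mathcal C^{(2)}_{\Sigma_T}$, then $\Lambda_{\sigma_1,1}(\lambda)=\Lambda_{\sigma_2,1}(\lambda)$ for all $\lambda>0$.
\end{lem}

\begin{proof}
Take $f=\eta(t)b(x)$, where $0\le\eta\in C_c^\infty(-T,0)$, $\eta\not\equiv0$ and $b\in H^{1/2}(\Sigma)$. Solve \eqref{local} for all $t>-T$. For $t>0$ the solutions $v_j$ evolve by the Dirichlet heat semigroups, so their fluxes are real analytic in $t>0$ and decay as $t\to\infty$. The fluxes agree for $t<T$, hence for all $t$. The function $\int e^{-\lambda t}v_j\,dt$ solves \eqref{freq} with $\rho=1$, and its trace is $b\int e^{-\lambda t}\eta\,dt$. The claim follows.
\end{proof}

\subsection{The nonlocal parabolic operator and the exterior problem}
In this subsection and in Section \ref{Sec 4}, functions are real valued. Let $\cL=-\nabla\cdot(\sigma\nabla)$ be the self-adjoint operator in $L^2(\R^n)$ with form domain $H^1(\R^n)$. After Fourier transformation in $t$, the operator $\cH^s$ acts as $(i\omega+\cL)^s$. By interpolation, the domain of $\cL^{s/2}$ is $H^s(\R^n)$. Hence the bilinear form $\bB(u,v):=\ip{\cH^su,v}$ is bounded on
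\[
\mathbb H^s:=H^{s/2}(\R;L^2(\R^n))\cap L^2(\R;H^s(\R^n)).
\]
Set $\cP_\tau u(t):=e^{-\tau\cL}u(t-\tau)$ and $c_s:=s/\Gamma(1-s)$. The spectral theorem gives the absolutely convergent representation
\begin{equation}\label{Bal}
\bB(u,v)=c_s\int_0^\infty\ip{u-\cP_\tau u,v}\,\frac{d\tau}{\tau^{1+s}},\qquad u,v\in\mathbb H^s.
\end{equation}
In particular $\bB(u,v)=\bB(\check v,\check u)$, where $\check u(t):=u(-t)$.

Let $X$ and $X_0$ be the closures in $\mathbb H^s$ of $C_c^\infty((\R^n)_T)$ and $C_c^\infty(\Omega_T)$, respectively. We have $\re(i\omega+\lambda)^s\ge\cos(s\pi/2)|i\omega+\lambda|^s$ for $\lambda\ge0$. Together with the fractional Poincar\'e inequality in $t$, this shows that $\bB$ is coercive on $X$. By the Lax--Milgram theorem, each $f\in X$ gives a unique $u^f$ with
\[
u^f-f\in X_0,\qquad\bB(u^f,\phi)=0\quad\text{for all }\phi\in X_0.
\]
This is the weak solution of \eqref{nonlocal}. As in \cite{LLR20,LLU22}, it is cut off at $t=T$, which does not affect $\cH^su$ at earlier times.

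Define $\bN(f,\phi):=\bB(u^f,\phi)$ for $f,\phi\in X$. Then $\mathcal C_{W_T}$ is the same information as $\bN(f,\phi)$ for $f,\phi\in C_c^\infty(W_T)$. The value $\bN(f,\phi)$ depends on $\phi$ only modulo $X_0$. Thus, with $v=u^{\check\phi}$ and $u=u^f$,
\begin{equation}\label{recip}
\bN(f,\phi)=\bB(u,\check v)=\bB(v,\check u)=\bN(\check\phi,\check f).
\end{equation}

\subsection{Determinants and subharmonic functions}
We use the Schatten classes $\mathfrak S_p$ and the Fredholm determinant as in \cite{Sim05}. The function $\det(\Id-K)$ is holomorphic in $K\in\mathfrak S_1$, is invariant under similarity, and satisfies $\log|\det(\Id-K)|\le\norm K_{\mathfrak S_1}$.

Subharmonic functions are allowed to be identically $-\infty$. Countable unions of polar sets are polar, and so are images of polar sets under M\"obius maps. We need the following form of the Brelot--Cartan theorem \cite[Theorem 3.4.3]{Ran95}.

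\begin{prop}\label{Prop: BC}
Let $(v_j)$ be subharmonic functions on a domain $Z\subset\C$, locally uniformly bounded above, and let $v=\limsup_jv_j$. Then the upper semicontinuous regularization $v^*$ is subharmonic, and $v=v^*$ outside a polar set.
\end{prop}

\section{The conjugated operator and its properties}\label{Sec 3}

\subsection{Basic properties}
Let $\T=\R^n/2\pi\Z^n$, and let $h$ run through $1,\frac12,\frac13,\dots$. All limits in $h$ are taken as $h\to0$. Put $e=(1,0,\dots,0)$ and write $\xi=(\xi_1,\xi')$. For $\theta\in\{0,1\}$ define
\[
D:=-ih\nabla+\tfrac h2e,\qquad D_\theta:=D-i\theta e,\qquad p_\theta(\xi):=(\xi_1-i\theta)^2+|\xi'|^2 .
\]
The joint spectrum of $D$ is the lattice $h(\Z^n+\frac12e)$.

For $N\ge1$, let $\cA_N$ be the set of pairs $(\gamma,\mu)$ of measurable functions on $\T$ such that
\[
\gamma\in\C,\quad\re\gamma\ge N^{-1},\quad|\gamma|\le N,\qquad\mu\in\R,\quad N^{-1}\le\mu\le N.
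\]
Define $P_\theta:=D_\theta\cdot\gamma D_\theta:H^1(\T)\to H^{-1}(\T)$. With $C_N:=3N^4$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{coercive}
\begin{split}
\re\ip{P_\theta u,u}&\ge\frac{\norm{Du}_{L^2}^2}{2N}-C_N\int_\T\mu|u|^2\,dx,\\
\re\frac{\gamma(x)p_\theta(\xi)}{\mu(x)}&\ge\frac{|\xi|^2}{2N^2}-C_N .
\end{split}
\end{equation}
Thus $A_\theta:=\mu^{-1/2}P_\theta\mu^{-1/2}$, defined by its form, is an m-sectorial operator in $L^2(\T)$. Its numerical range lies in $\{\re w\ge-C_N\}$.

Fix an integer $m>n$ and a number $M$ with $M(1-\cos(2\pi/m))\ge C_N+2$. For $z\in\C$ put
\[
q_z(w):=1-\Big(\frac{z+M}{w+M}\Big)^m=\frac{\prod_{k=0}^{m-1}(w-w_k)}{(w+M)^m},\qquad w_k:=e^{2\pi ik/m}(z+M)-M.
\]
We have $w_0=z$. For $|z|\le1$, the choice of $M$ ensures that
\begin{equation}\label{far}
-M\le-C_N-2,\qquad\re w_k\le-C_N-1\quad(1\le k\le m-1).
\end{equation}
So $z$ is the only zero of $q_z$ in $\{\re w\ge-C_N\}$.

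We use the normalized norms $\norm K_{p,h}:=h^{n/p}\norm K_{\mathfrak S_p}$ and write $\ip D=(1+|D|^2)^{1/2}$. Unless stated otherwise, constants depend only on $n,N,m,M$. For a function $b$ and a Fourier multiplier $g(D)$ one has $\norm{b\,g(D)}_{\mathfrak S_p}\le\norm b_{L^p}\norm g_{\ell^p}$ when $2\le p\le\infty$. This is the Kato--Seiler--Simon inequality, obtained by interpolating between $p=2$ and $p=\infty$. Since $m>n$, it gives
\begin{equation}\label{KSS}
\norm{b\ip D^{-1}}_{m,h}+\norm{\ip D^{-1}b}_{m,h}\le C\norm b_{L^m(\T)}.
\end{equation}
By \eqref{coercive} and the Lax--Milgram theorem,
\begin{equation}\label{G}
G:=(P_\theta+M\mu)^{-1}=\ip D^{-1}B\ip D^{-1},\qquad\norm B\le C.
\end{equation}
Therefore $R:=(A_\theta+M)^{-1}=\mu^{1/2}G\mu^{1/2}$ satisfies $\norm R+\norm R_{m,h}\le C$. We may now define
\[
F_\theta(z):=\det q_z(A_\theta)=\det\big(\Id-(z+M)^mR^m\big).
\]
This is an entire function of $z$, and it depends holomorphically on $\gamma\in L^\infty$. Moreover,
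\begin{equation}\label{crude}
h^n\log|F_\theta(z)|\le C,\qquad|z|\le1.
\end{equation}
The corresponding phase space integral is
\[
I_\theta(z):=\frac1{(2\pi)^n}\int_\T\int_{\R^n}\log\Big|q_z\Big(\frac{\gamma(x)p_\theta(\xi)}{\mu(x)}\Big)\Big|\,d\xi\,dx,\qquad|z|\le1.
\]
It converges absolutely. Indeed, the integrand is $O(|\xi|^{-2m})$ at infinity, and its only singularity is the logarithm of a quadratic polynomial in $\xi_1$.

\subsection{Weyl asymptotics}

\begin{lem}\label{Lem: Weyl}
Let $(\gamma,\mu)\in\cA_N$, $|z|\le1$ and $S=q_z(A_\theta)$. Let $\Phi$ be continuous on $[0,\infty)$ and differentiable at $1$, with $\Phi(1)=0$. Then
\[
\lim h^n\tr\Phi(S^*S)=\frac1{(2\pi)^n}\int_\T\int_{\R^n}\Phi\big(|q_z(\gamma p_\theta/\mu)|^2\big)\,d\xi\,dx.
\]
\end{lem}

\begin{proof}
Put $K=\Id-S=(z+M)^mR^m$ and $k=1-q_z(\gamma p_\theta/\mu)$. Then $\norm K+\norm K_{1,h}\le C$ and $|k|\le C\ip\xi^{-2m}$. Write $\Phi(y)=(y-1)\Phi_1(y)$ with $\Phi_1$ continuous, and approximate $\Phi_1$ uniformly by polynomials on a bounded interval. Since $S^*S-\Id=K^*K-K-K^*$, it suffices to prove that
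\begin{equation}\label{words}
\lim h^n\tr\mathsf w(K,K^*)=(2\pi)^{-n}\iint\mathsf w(k,\bar k)\,d\xi\,dx
\end{equation}
for every nonempty product $\mathsf w$ of factors $K$ and $K^*$.

Suppose first that $\gamma$ and $\mu$ are smooth. Then $A_\theta+M$ is an elliptic semiclassical differential operator with principal symbol $\gamma p_\theta/\mu+M$. Hence $\mathsf w(K,K^*)$ is a semiclassical pseudodifferential operator of order at most $-2m$, with principal symbol $\mathsf w(k,\bar k)$. In this case \eqref{words} is the standard trace formula; see \cite[Chapters 4 and 14]{Zwo12}.

In general, let $(\gamma_\varepsilon,\mu_\varepsilon)\in\cA_N$ be mollifications, and mark the associated objects with $\varepsilon$. For $u=G_\varepsilon g$ we have
\[
\gamma_\varepsilon\,p_\theta(D)u=g-M\mu_\varepsilon u+ih\nabla\gamma_\varepsilon\cdot D_\theta u.
\]
Together with \eqref{G}, this gives $\norm{\ip D^2G_\varepsilon}\le C$ as soon as $h\norm{\nabla\gamma_\varepsilon}_{L^\infty}\le1$, with $C$ independent of $\varepsilon$. Consider the resolvent identity
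\[
G-G_\varepsilon=GD_\theta\cdot(\gamma_\varepsilon-\gamma)D_\theta G_\varepsilon+MG(\mu_\varepsilon-\mu)G_\varepsilon.
\]
Here $G$ and $GD_\theta$ are uniformly bounded. Each of $D_\theta G_\varepsilon$ and $G_\varepsilon$ equals $\ip D^{-1}$ times a uniformly bounded operator. So \eqref{KSS} bounds $\norm{G-G_\varepsilon}_{m,h}$. By \eqref{G}, it also bounds the products of $G_\varepsilon$ with $\mu^{1/2}-\mu_\varepsilon^{1/2}$ on either side. We obtain
\[
\limsup\norm{R-R_\varepsilon}_{m,h}\le C\big(\norm{\gamma-\gamma_\varepsilon}_{L^m}+\norm{\mu-\mu_\varepsilon}_{L^m}\big).
\]
By H\"older's inequality in the Schatten classes, the same bound holds for $\limsup\norm{K-K_\varepsilon}_{1,h}$. Now let $\varepsilon\to0$ in \eqref{words} for the mollified coefficients, using dominated convergence on the right.
\end{proof}

For $0<\delta<1$ we apply the lemma to $\Phi(y)=\frac12\log\max(y,\delta^2)$, and we call the limit $I_\theta^\delta(z)$. Then $I^\delta_\theta(z)\downarrow I_\theta(z)$ as $\delta\downarrow0$. Since $|\det S|^2=\det S^*S$,
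\begin{equation}\label{split}
h^n\log|F_\theta(z)|=I_\theta^\delta(z)+o(1)-e_h(\delta),\qquad
e_h(\delta):=h^n\sum_k\log^+\frac\delta{s_k(S)}\ge0,
\end{equation}
where the $s_k(S)$ are the singular values of $S$.

\begin{cor}\label{Cor: upper}
For $(\gamma,\mu)\in\cA_N$ and $|z|\le1$,
\[
\limsup h^n\log|F_\theta(z)|\le I_\theta(z).
\]
If $\gamma$ is real and $z\notin\R$, then $\lim h^n\log|F_0(z)|=I_0(z)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{split}. In the second case $A_0$ is self-adjoint and nonnegative, and $|q_z|$ has a positive lower bound on $[0,\infty)$. So $e_h(\delta)=0$ for all $h$ once $\delta$ is small.
\end{proof}

\subsection{Transparent conductivities}
We now single out the conductivities for which the upper bound is attained at $\theta=1$, $z=0$.

\begin{defi}\label{Def: transparent}
A function $\gamma\in L^\infty_+(\T)$ is \emph{transparent} if there is a sequence of values $h\to0$ along which $P_1$ is invertible and
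\begin{equation}\label{transp}
\lim_{\ell\to\infty}\ \limsup_h\ h^n\sum_k\log^+\frac{s_k(P_1^{-1})}\ell=0.
\end{equation}
Here $P_1^{-1}$ is regarded as a compact operator on $L^2(\T)$.
\end{defi}

This is a very weak substitute for a Carleman estimate with linear weight. It does not involve $\mu,N,m,M$, and it is unchanged when $\gamma$ is multiplied by a positive constant.

\begin{lem}\label{Lem: equiv}
Let $(\gamma,\mu)\in\cA_N$ with $\gamma$ real. Then $\gamma$ is transparent if and only if $\limsup h^n\log|F_1(0)|=I_1(0)$.
\end{lem}

\begin{proof}
By \eqref{split}, $h^n\log|F_1(0)|$ tends to $I_1(0)$ along a sequence if and only if $\lim_{\delta\to0}\limsup_he_h(\delta)=0$ along it. By \eqref{far}, $S=q_0(A_1)$ is invertible exactly when $P_1$ is. In that case, expanding $1/q_0$ in partial fractions gives
\[
S^{-1}=\frac Mm\,\mu^{1/2}P_1^{-1}\mu^{1/2}+\Id+\sum_{k=1}^{m-1}c_k(A_1-w_k)^{-1},
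\]
with constants $c_k$. Each resolvent on the right has norm at most $1$. Let $\mathsf n(\cdot,y)$ denote the number of singular values larger than $y$. The min--max principle yields
\[
\mathsf n(P_1^{-1},Cy)\le\mathsf n(S^{-1},y)\le\mathsf n(P_1^{-1},y/C),\qquad y\ge C.
\]
Finally, $e_h(\delta)=h^n\int_{1/\delta}^\infty\mathsf n(S^{-1},y)\,dy/y$, while the sum in \eqref{transp} equals $\int_\ell^\infty\mathsf n(P_1^{-1},y)\,dy/y$. So the two conditions are equivalent.
\end{proof}

\begin{lem}\label{Lem: smooth}
Every positive $\gamma\in C^\infty(\T)$ is transparent.
\end{lem}

\begin{proof}
With $V=\gamma^{-1/2}\Delta\gamma^{1/2}$, we have $P_1=\gamma^{1/2}(p_1(D)+h^2V)\gamma^{1/2}$. On the lattice $h(\Z^n+\frac12e)$,
\[
|p_1(\xi)|\ge|\im p_1(\xi)|=2|\xi_1|\ge h.
\]
Hence $P_1$ is invertible for small $h$, and $s_k(P_1^{-1})\le C_\gamma\,s_k(p_1(D)^{-1})$. If $\ell\ge1$ and $|p_1(\xi)|<1/\ell$, then $|\xi|^2\le2$, which leaves at most $Ch^{1-n}$ values of $\xi'$. Thus
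\[
h^n\sum_\xi\log^+\frac1{\ell|p_1(\xi)|}
\le Ch\sum_{j\ge0}\log^+\frac1{\ell h(2j+1)}
\le C\int_0^\infty\log^+\frac1{\ell y}\,dy=\frac C\ell.\qedhere
\]
\end{proof}

The next proposition is the first of the two main steps.

\begin{prop}[Variation of the contrast]\label{Prop: contrast}
Let $\gamma\in L^\infty_+(\T)$ be transparent and let $\beta\in L^\infty(\T;\R)$. Then the set of $\kappa\in\R$ for which $\gamma+\kappa\beta$ lies in $L^\infty_+(\T)$ and is not transparent is polar. Moreover, the transparent functions form a $G_\delta$ subset of $L^\infty_+(\T)$.
\end{prop}

\begin{proof}
The real $\kappa$ with $\gamma+\kappa\beta\in L^\infty_+(\T)$ form an open interval containing $0$. It suffices to treat a relatively compact open subinterval $J\ni0$. Put
\[
Z=\{\kappa\in\C:\ \re\kappa\in J,\ |\im\kappa|<1\},
\]
and choose $N$ so that $(\gamma+\kappa\beta,1)\in\cA_N$ for all $\kappa\in Z$. Let $F(\kappa)$ and $I(\kappa)$ denote $F_1(0)$ and $I_1(0)$ for this pair.

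We claim that $I$ is harmonic in $Z$. If $p_1(\xi)\ne0$, then $w=(\gamma(x)+\kappa\beta(x))p_1(\xi)$ is nonzero and satisfies $\re w\ge-C_N$. By \eqref{far}, $q_0(w)$ is a holomorphic function of $\kappa\in Z$ without zeros, so $\log|q_0(w)|$ is harmonic. Uniformly in $\kappa\in Z$,
\begin{equation}\label{dom}
\big|\log|q_0(w)|\big|\le C\log^+\frac1{|p_1(\xi)|}+C\ip\xi^{-2m},
\end{equation}
and the right side is integrable. Integrating in $(x,\xi)$ proves the claim.

It follows that the functions
\[
v_h(\kappa):=h^n\log|F(\kappa)|-I(\kappa)
\]
are subharmonic in $Z$. They are uniformly bounded above by \eqref{crude} and \eqref{dom}. Let $v=\limsup v_h$. Corollary \ref{Cor: upper} gives $v\le0$ in $Z$, and Lemma \ref{Lem: equiv} gives $v(0)=0$. By Proposition \ref{Prop: BC}, $v^*$ is subharmonic, and it attains its maximum $0$ at the interior point $0$. Hence $v^*\equiv0$, and $v=0$ outside a polar set. For real $\kappa$ outside this set, $\gamma+\kappa\beta$ is transparent by Lemma \ref{Lem: equiv}.

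For the last claim, consider the open set of real $\gamma$ with $\essinf\gamma>N^{-1}$ and $\norm\gamma_{L^\infty}<N$, and take $\mu=1$. For each $h$, the function $h^n\log|F_1(0)|-I_1(0)$ is continuous in $\gamma$, with values in $[-\infty,\infty)$. Transparency means that its upper limit in $h$ is at least $0$, which is a $G_\delta$ condition. Countably many of these open sets cover $L^\infty_+(\T)$, and the claim follows.
\end{proof}

\subsection{Comparison of two media}
In this subsection $\Omega'$ is a Lipschitz domain with closure in $(-\pi,\pi)^n$, regarded as a subset of $\T$. We are given two \emph{real} pairs $(\gamma_j,\mu_j)\in\cA_N$, $j=1,2$, such that
\begin{equation}\label{same}
\begin{gathered}
(\gamma_1,\mu_1)=(\gamma_2,\mu_2)\quad\text{in }O:=\T\setminus\overline{\Omega'},\\
\Lambda_{\gamma_1,\mu_1}(\lambda)=\Lambda_{\gamma_2,\mu_2}(\lambda)\quad\text{on }\p\Omega'\text{ for all }\lambda>0.
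\end{gathered}
\end{equation}
We use the same $m$ and $M$ for both pairs, and write $F^{(j)}_\theta$ and $I^{(j)}_\theta$.

Unique continuation may fail, so there may be eigenfunctions that vanish in $O$ and leave no trace in the data. The next lemma shows that they cancel in the ratio $F_1/F_0$.

\begin{lem}\label{Lem: ratio}
Under \eqref{same}, $F^{(1)}_1(z)F^{(2)}_0(z)=F^{(2)}_1(z)F^{(1)}_0(z)$ for all $h$ and $z$.
\end{lem}

\begin{proof}
Let $L_j$ be the self-adjoint operator in $\mathsf H_j=L^2(\T,\mu_j\,dx)$ associated with the form $\mathsf a_j(u,v)=\int\gamma_j\nabla u\cdot\nabla\bar v\,dx$ on $H^1(\T)$. Regard $L^2(O)$ as a subspace of both spaces.

Let $g\in L^2(O)$ and $\lambda>0$. Replace $(L_1+\lambda)^{-1}g$ inside $\Omega'$ by the solution for the second medium that has the same trace. By \eqref{same}, the result is $(L_2+\lambda)^{-1}g$. So the two resolvents agree in $O$. A measure is determined by its Stieltjes transform, and therefore
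\[
\ip{\varphi(L_1)g,g'}_{\mathsf H_1}=\ip{\varphi(L_2)g,g'}_{\mathsf H_2}
\]
for all $g,g'\in L^2(O)$ and all bounded Borel functions $\varphi$.

Let $\mathsf V_j\subset\mathsf H_j$ be the closed span of the vectors $\varphi(L_j)g$. It reduces $L_j$ and contains $L^2(O)$, so the elements of $\mathsf V_j^\perp$ vanish in $O$. The rule $\varphi(L_1)g\mapsto\varphi(L_2)g$ extends to a unitary map $\mathcal U:\mathsf V_1\to\mathsf V_2$. This map intertwines the two operators, and hence their forms. It is the identity on $L^2(O)$. Taking inner products with $L^2(O)$, we see that $\mathcal Uu=u$ in $O$ for every $u\in\mathsf V_1$.

Choose a real $\psi\in C^\infty(\T)$ equal to $x_1$ near $\overline{\Omega'}$. Put $\mathbf b=e-\nabla\psi$ and $\zeta=\theta/h+i/2$. Since $D_\theta=-ih(\nabla+\zeta e)$, conjugation by $e^{\zeta\psi}\mu_j^{-1/2}$ shows that $A_\theta^{(j)}$ is similar to the operator in $\mathsf H_j$ with form
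\[
h^2\int_\T\gamma_j(\nabla u+\zeta\mathbf bu)\cdot(\nabla\bar v-\zeta\mathbf b\bar v)\,dx=h^2\mathsf a_j(u,v)+\mathsf r_\theta(u,v).
\]
The field $\mathbf b$ is supported in $O$. Thus $\mathsf r_\theta$ is independent of $j$ and depends only on $u|_O$ and $v|_O$. Consequently this operator is a direct sum with respect to $\mathsf V_j\oplus\mathsf V_j^\perp$. Its part in $\mathsf V_j^\perp$ is the restriction of $h^2L_j$, which is independent of $\theta$. Its parts in $\mathsf V_1$ and $\mathsf V_2$ are unitarily equivalent through $\mathcal U$. Hence $F^{(j)}_\theta(z)$ is the product of a factor independent of $\theta$ and a factor independent of $j$.
\end{proof}

We next compute the phase space integrals. Square roots are taken with nonnegative real part. Define
\[
\Psi(y):=\frac1{(2\pi)^{n-1}}\int_{\R^{n-1}}\Big(1-\re\sqrt{|\xi'|^2-y}\Big)_+\,d\xi',\qquad y\in\C.
\]

\begin{lem}\label{Lem: integrals}
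Let $(\gamma,\mu)\in\cA_N$ with $\gamma$ real, and let $n\ge3$.
\begin{itemize}
\item[(a)] $I_1(z)-I_0(z)=\int_\T\Psi(z\mu/\gamma)\,dx$ for $|z|\le1$.
\item[(b)] $\Psi(y)=\Psi(0)+d_n\re y+o(|y|)$ as $y\to0$, where $d_n>0$.
\item[(c)] $\frac1{2\pi}\int_0^{2\pi}I_0(re^{i\alpha})\,d\alpha=I_0(0)+O(r^{n/2})$ as $r\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $x$ and $\xi'$, and put $c=\gamma(x)/\mu(x)$, so that $0<c\le C_N$. As a function of $\xi_1$, $q_z(cp_\theta(\xi))$ is a quotient of two monic polynomials of degree $2m$. Its zeros are $i\theta\pm i\sqrt{|\xi'|^2-w_k/c}$. Its poles are $i\theta\pm i\sqrt{|\xi'|^2+M/c}$, each of order $m$. Let $b_k$ and $b_*$ be the real parts of these square roots. We use the elementary identities
\[
\int_{-L}^L\log|\xi_1-\zeta|\,d\xi_1=2L\log L-2L+\pi|\im\zeta|+o(1)\quad(L\to\infty)
\]
and $|\theta+b|+|\theta-b|=2\max(\theta,b)$ for $b\ge0$. They give
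\[
\int_\R\log|q_z(cp_\theta(\xi))|\,d\xi_1=2\pi\Big(\sum_{k=0}^{m-1}\max(\theta,b_k)-m\max(\theta,b_*)\Big).
\]
By \eqref{far}, we have $b_*\ge1$ and $b_k\ge1$ for $k\ge1$. So the difference between $\theta=1$ and $\theta=0$ is $2\pi(1-b_0)_+$. Integrating in $\xi'$ and $x$ proves (a).

(b) For $|y|\le1$ the integrand vanishes when $|\xi'|^2\ge2$, and
\[
\Big|\sqrt{|\xi'|^2-y}-|\xi'|\Big|\le\frac{|y|}{|\xi'|}.
\]
Since $n\ge3$, the function $|\xi'|^{-1}$ is locally integrable in $\R^{n-1}$. Dominated convergence gives (b), with $d_n=\frac12(2\pi)^{1-n}\int_{|\xi'|<1}|\xi'|^{-1}\,d\xi'$.

(c) Let $w>0$. By \eqref{far}, the only possible zero of $z\mapsto q_z(w)$ in the closed unit disc is the simple zero $z=w$. By Jensen's formula, the mean of $\log|q_z(w)|$ over $|z|=r$ is $\log|q_0(w)|+\log^+(r/w)$. Take $w=c|\xi|^2$ and integrate, noting that $\int_{\R^n}\log^+\big(r/(c|\xi|^2)\big)\,d\xi$ is a constant multiple of $(r/c)^{n/2}$.
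\end{proof}

We come to the second main step. Nothing is assumed about the second medium beyond \eqref{same}.

\begin{prop}[Variation of the frequency]\label{Prop: slope}
Let $n\ge3$, assume \eqref{same}, and suppose that $\gamma_1$ is transparent. Then
\[
\int_{\Omega'}\frac{\mu_1}{\gamma_1}\,dx=\int_{\Omega'}\frac{\mu_2}{\gamma_2}\,dx.
\]
\end{prop}

\begin{proof}
Put $Y_j=I_1^{(j)}-I_0^{(j)}$ and $a_j=d_n\int_\T\mu_j/\gamma_j\,dx$. By Lemma \ref{Lem: integrals}(a) and (b),
\begin{equation}\label{expansion}
Y_j(z)=Y_*+a_j\re z+o(|z|),\qquad Y_*:=(2\pi)^n\Psi(0).
\end{equation}
The constant term is the same for both media.

Let $|z|\le1$ with $z\notin\R$. We estimate $F_1^{(1)}(z)$ in two ways. First, we apply Corollary \ref{Cor: upper} to it directly. Second, we write $F_1^{(1)}=F_1^{(2)}F_0^{(1)}/F_0^{(2)}$ by Lemma \ref{Lem: ratio}, and apply the corollary to the three factors. The result is
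\begin{equation}\label{twobounds}
\limsup h^n\log|F^{(1)}_1(z)|\le I_0^{(1)}(z)+\min\big(Y_1(z),Y_2(z)\big).
\end{equation}
Since $F_1^{(1)}$ is entire, for $0<r\le1$ we have
\[
h^n\log|F_1^{(1)}(0)|\le\frac1{2\pi}\int_0^{2\pi}h^n\log|F_1^{(1)}(re^{i\alpha})|\,d\alpha.
\]
Take the upper limit in $h$. By Lemma \ref{Lem: equiv}, the left side gives $I_1^{(1)}(0)=I_0^{(1)}(0)+Y_*$. On the right, \eqref{crude} allows us to use Fatou's lemma, and then \eqref{twobounds}. With Lemma \ref{Lem: integrals}(c) and \eqref{expansion}, we arrive at
\[
0\le O(r^{n/2})+\frac r{2\pi}\int_0^{2\pi}\min(a_1\cos\alpha,a_2\cos\alpha)\,d\alpha+o(r)
=-\frac{|a_1-a_2|}\pi\,r+o(r).
\]
Here we used $n/2>1$. Letting $r\to0$ gives $a_1=a_2$. This is the assertion, because the two media agree outside $\Omega'$.
\end{proof}

\section{From the nonlocal to the local}\label{Sec 4}

Throughout this section we are in the nonlocal setting of $\mathbf{(S)}$. Choose $\delta>0$ so that $\sigma_1=\sigma_2=1$ in
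\[
\cO:=\{x\in\R^n:\ \dist(x,\Omega_e)<\delta\}.
\]
This open set is connected, and $\cO\cup\Omega=\R^n$. We attach the index $j$ to the objects of Section \ref{Sec 2} associated with $\sigma_j$.

\subsection{An auxiliary comparison lemma}
The next lemma adapts the moment argument of \cite{GU21,FGKU21,LLU22}; compare also \cite[Section 2]{FKU26}. It uses unique continuation only in $\cO$, where the coefficients are constant.

\begin{lem}\label{Lem: moments}
Let $u_1,u_2\in X$. Suppose that $u_1=u_2$ in $W_T$, and that $\bB_1(u_1,g)=\bB_2(u_2,g)$ for all $g\in C_c^\infty(W_T)$. Then, for all $g\in C_c^\infty(\cO_T)$,
\[
\ip{\cP^{(1)}_\tau u_1,g}=\ip{\cP^{(2)}_\tau u_2,g}\quad(\tau\ge0),\qquad\bB_1(u_1,g)=\bB_2(u_2,g).
\]
\end{lem}

\begin{proof}
For almost every $r\in(-T,T)$ define
\[
\bU_r(\tau):=e^{-\tau\cL_1}u_1(r)-e^{-\tau\cL_2}u_2(r).
\]
As a function with values in $L^2(\R^n)$, it is continuous for $\tau\ge0$ and real analytic for $\tau>0$. Its norm is at most $\mathsf m(r):=\norm{u_1(r)}_{L^2}+\norm{u_2(r)}_{L^2}$. It solves $(\p_\tau-\Delta)\bU_r=0$ in $(0,\infty)\times\cO$, and $\bU_r(0)=0$ in $W$.

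Let $W'\Subset W$, and let $\chi\in C_c^\infty(W)$ equal $1$ near $\overline{W'}$. Then $\chi\bU_r$ has zero initial value, and
\[
(\p_\tau-\Delta)(\chi\bU_r)=\bU_r\Delta\chi-2\nabla\cdot(\bU_r\nabla\chi).
\]
The right side is supported at positive distance from $W'$. Duhamel's formula with the Gaussian kernel therefore gives
\begin{equation}\label{small}
\norm{\bU_r(\tau)}_{L^2(W')}\le Ce^{-c/\tau}\mathsf m(r),\qquad\tau>0,
\end{equation}
where $C,c>0$ depend on $W'$ and $\chi$.

For $g\in C_c^\infty(W'_T)$ set
\[
\varphi_g(\tau):=\ip{\cP^{(1)}_\tau u_1-\cP^{(2)}_\tau u_2,g}=\int_{-T}^T\ip{\bU_r(\tau),g(r+\tau)}\,dr.
\]
We have $\varphi_g'=\varphi_{(\p_t+\Delta)g}$. So $\varphi_g$ and all its derivatives are $O(e^{-c/\tau})$ by \eqref{small}, and they vanish for $\tau\ge2T$. The hypotheses and \eqref{Bal} give $\int_0^\infty\varphi_g(\tau)\tau^{-1-s}\,d\tau=0$. Replacing $g$ by $(\p_t+\Delta)^kg$ and integrating by parts $k$ times, we obtain
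\[
\int_0^\infty\varphi_g(\tau)\,\tau^{-1-s-k}\,d\tau=0,\qquad k=0,1,2,\dots.
\]
Thus all moments of $y\mapsto y^{s-1}\varphi_g(1/y)$ on $(0,\infty)$ vanish. This function decays exponentially, so its Fourier transform is holomorphic in a strip and vanishes to infinite order at $0$. Hence $\varphi_g\equiv0$.

Letting $g$ and $W'$ vary, we find that for almost every $r$ one has $\bU_r(\tau)=0$ in $W$ for all rational $\tau\in(0,T-r)$. By analyticity in $\tau$, this holds for all $\tau>0$. Solutions of the heat equation are analytic in $x$, and $\cO$ is connected, so $\bU_r(\tau)=0$ in $\cO$. By continuity the same is true at $\tau=0$. This proves the first identity, and the second follows from \eqref{Bal}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
\emph{Step 1. The forms $\bN_1$ and $\bN_2$ agree on $X\times X$.}
Suppose that $f\in X$ satisfies $\bN_1(f,\phi)=\bN_2(f,\phi)$ for all $\phi\in C_c^\infty(W_T)$. Lemma \ref{Lem: moments}, applied to $u_j=u_j^f$, extends this equality to $\phi\in C_c^\infty(\cO_T)$. For $\phi\in C_c^\infty(\Omega_T)$ both sides vanish. By a partition of unity and density, the equality holds for all $\phi\in X$.

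By hypothesis, this argument applies to every $f\in C_c^\infty(W_T)$. By \eqref{recip}, it then applies to every $f\in X$.

\smallskip
\emph{Step 2. The heat semigroups agree in $\Omega_e$.}
Let $g_0,g_1\in C_c^\infty(\Omega_e)$, and let $\eta\in C_c^\infty(-T,0)$ with $\norm\eta_{L^2}=1$. By the Lax--Milgram theorem there is $u_1\in X$ with $\bB_1(u_1,\phi)=\ip{\eta g_0,\phi}$ for all $\phi\in X$. The right side vanishes on $X_0$, so $u_1=u_1^f$ for $f=u_1$. Put $u_2=u_2^f$. By Step 1,
\[
\bB_j(u_j,\phi)=\ip{\eta g_0,\phi},\qquad\phi\in X,\quad j=1,2,
\]
and Lemma \ref{Lem: moments} applies to $u_1,u_2$.

For $0<\tau<T$, let $g(t,x)=\eta(t-\tau)g_1(x)$. Then $g\in C_c^\infty(\cO_T)$, and $(\cP_\tau^{(j)})^*g=\eta\,e^{-\tau\cL_j}g_1\in X$. Taking this function as $\phi$ and using \eqref{Bal}, we get
\[
\ip{g_0,e^{-\tau\cL_j}g_1}=c_s\int_0^\infty\ip{\cP^{(j)}_\tau u_j-\cP^{(j)}_{\tau+\tau'}u_j,g}\,\frac{d\tau'}{(\tau')^{1+s}}.
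\]
By Lemma \ref{Lem: moments}, the right side is independent of $j$. By analyticity, the left side is then independent of $j$ for all $\tau>0$. Taking Laplace transforms, we conclude that for $\lambda>0$ and $g\in L^2(\Omega_e)$ the functions $v_j=(\cL_j+\lambda)^{-1}g$ agree in $\Omega_e$.

\smallskip
\emph{Step 3. The DN maps agree.}
The functions $v_1,v_2$ have a common trace $b$ on $\Sigma$. For $\phi\in H^1(\R^n)$,
\[
\ip{\Lambda_{\sigma_j,1}(\lambda)b,\phi|_\Sigma}=\int_{\Omega_e}(g\phi-\nabla v_j\cdot\nabla\phi-\lambda v_j\phi)\,dx.
\]
Hence the two DN maps agree on $b$.

It remains to show that these traces are dense in $H^{1/2}(\Sigma)$. Suppose that $\psi\in H^{-1/2}(\Sigma)$ annihilates all of them. Let $v\in H^1(\R^n)$ solve
\[
\int_{\R^n}(\sigma_1\nabla v\cdot\nabla\phi+\lambda v\phi)\,dx=\ip{\psi,\phi|_\Sigma},\qquad\phi\in H^1(\R^n).
\]
The choice $\phi=v_1$ gives $\int vg\,dx=0$ for every $g\in L^2(\Omega_e)$. So $v=0$ in $\Omega_e$, and $v|_\Sigma=0$. The choice $\phi=v$ now gives $v=0$, and hence $\psi=0$.
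\end{proof}

\section{Global uniqueness}\label{Sec 5}

Proposition \ref{Prop: slope} yields a single number. To obtain a function, we apply it after inversions, which preserve the class of scalar media.

Fix an open ball $B$ with $\dist(B,\Omega)>1$ and a countable dense set $\mathsf A\subset B$. For $a\in\mathsf A$ put
\[
\iota_a(x):=\frac{x-a}{|x-a|^2},\qquad\Omega_a:=\iota_a(\Omega).
\]
Then $\Omega_a$ is a Lipschitz domain with closure in $\{0<|y|<1\}$, and we regard it as a subset of $\T$. Choose a positive function $\varpi_a\in C^\infty(\T)$ equal to $|y|^{4-2n}$ in $\Omega_a$. Define a bounded linear map $\mathsf E_a:L^\infty(\Omega)\to L^\infty(\T)$ by
\[
\mathsf E_a\sigma:=
\begin{cases}
\varpi_a\,(\sigma\circ\iota_a^{-1})&\text{in }\Omega_a,\\
\varpi_a\,|\Omega|^{-1}\int_\Omega\sigma\,dx&\text{in }\T\setminus\Omega_a.
\end{cases}
\]
It maps $L^\infty_+(\Omega)$ into $L^\infty_+(\T)$, and $\mathsf E_a1=\varpi_a$. We set
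\[
\cG:=\{\sigma\in L^\infty_+(\Omega):\ \mathsf E_a\sigma\text{ is transparent for every }a\in\mathsf A\}.
\]

The last ingredient is a classical uniqueness property of Riesz potentials \cite{Rie38}. We include its short proof.

\begin{lem}\label{Lem: Riesz}
Let $n\ge3$ and $g\in L^\infty(\Omega)$. If $\int_\Omega g(x)|x-a|^{4-2n}\,dx=0$ for all $a\in\mathsf A$, then $g=0$.
\end{lem}

\begin{proof}
By continuity, the identity holds for all $a\in B$. We have
\[
\Delta_a|x-a|^{-\alpha}=\alpha(\alpha+2-n)|x-a|^{-\alpha-2},
\]
and the constant is nonzero for $\alpha\ge2n-4>n-2$. Hence $\int_\Omega g(x)|x-a|^{4-2n-2k}\,dx=0$ for all $k\ge0$ and $a\in B$. By the Weierstrass theorem in the variable $|x-a|^{-2}$, it follows that $\int_\Omega g(x)e^{-|x-a|^2}\,dx=0$ for $a\in B$. This convolution is real analytic in $a$, so it vanishes on $\R^n$. Taking Fourier transforms gives $g=0$.
\end{proof}

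\begin{proof}[Proof of Theorem \ref{T2}]
Lemma \ref{Lem: smooth} gives $1\in\cG$. Invariance under positive multiples is clear from Definition \ref{Def: transparent}. The $G_\delta$ property and (c) follow from Proposition \ref{Prop: contrast}, because $\mathsf A$ is countable and $\mathsf E_a$ is linear and bounded.

To prove (a), fix $a\in\mathsf A$. Under the change of variables $y=\iota_a(x)$, we have $dx=|y|^{-2n}\,dy$ and $|\nabla_xv|=|y|^2|\nabla_yv|$. Therefore
\[
\int_\Omega\big(\sigma_j|\nabla_xv|^2+\lambda\rho_jv^2\big)\,dx=\int_{\Omega_a}\big(\gamma_j|\nabla_yv|^2+\lambda\mu_jv^2\big)\,dy,
\]
where
\[
\gamma_j:=|y|^{4-2n}\,\sigma_j\circ\iota_a^{-1},\qquad\mu_j:=|y|^{-2n}\,\rho_j\circ\iota_a^{-1}.
\]
The quadratic form of the DN map is the minimum of this energy for a given trace. So the pairs $(\gamma_1,\mu_1)$ and $(\gamma_2,\mu_2)$ have the same DN maps on $\p\Omega_a$ for all $\lambda>0$.

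Outside $\Omega_a$, extend both $\gamma_j$ by $\mathsf E_a\sigma_1$ and both $\mu_j$ by $1$. The two pairs then belong to $\cA_N$ for some $N$, and \eqref{same} holds with $\Omega'=\Omega_a$. Moreover, $\gamma_1=\mathsf E_a\sigma_1$ is transparent. By Proposition \ref{Prop: slope}, the number
\[
\int_{\Omega_a}\frac{\mu_j}{\gamma_j}\,dy=\int_\Omega\frac{\rho_j(x)}{\sigma_j(x)}\,|x-a|^{4-2n}\,dx
\]
is independent of $j$. This holds for every $a\in\mathsf A$, so Lemma \ref{Lem: Riesz} gives $\rho_1/\sigma_1=\rho_2/\sigma_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{Cor}]
Let $\sigma_1\in\cG$, and suppose that the lateral or the exterior Cauchy data agree. By Lemma \ref{Lem: lateral} or Theorem \ref{T3}, respectively, $\Lambda_{\sigma_1,1}(\lambda)=\Lambda_{\sigma_2,1}(\lambda)$ for all $\lambda>0$. Theorem \ref{T2}(a) with $\rho_1=\rho_2=1$ gives $\sigma_1=\sigma_2$. This is the first assertion of the corollary. Theorem \ref{T1} follows with
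\[
E:=\{\kappa\in\R:\ 1+\kappa\beta\in L^\infty_+(\Omega)\setminus\cG\},
\]
which is polar by Theorem \ref{T2}(b) and (c).

Part (a) of the corollary is the case $\beta=\chi_D$. For part (b), put $\beta=\sigma-\essinf\sigma$ and $\kappa'=\kappa+\essinf\sigma>0$. Then
\[
\sigma+\kappa=\kappa'\,(1+\beta/\kappa'),
\]
and this belongs to $\cG$ unless $1/\kappa'\in E$. These values of $\kappa$ form a polar set. In particular, the Borel set $L^\infty_+(\Omega)\setminus\cG$ meets every line parallel to the constant function $1$ in a set of length zero. This gives both density and prevalence.
\end{proof}

\begin{rmk}
Since $\Lambda_{\sigma,\rho}(\lambda)$ is holomorphic in $\C\setminus(-\infty,0]$, in Theorem \ref{T2}(a) it is enough to know it on a set of frequencies with an accumulation point in $(0,\infty)$. Section \ref{Sec 4} and Lemma \ref{Lem: lateral} are also valid for $n=2$. In the plane, letting $\lambda\to0$ reduces both problems to the static one studied in \cite{AP06}.
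\end{rmk}

\begin{rmk}
The proof restricts any possible counterexample to \textbf{(1)} or \textbf{(2)}: \emph{both} conductivities would have to lie outside $\cG$. The argument uses that the conductivities are scalar, in Proposition \ref{Prop: contrast} and in \eqref{expansion}. We make no claim about measurable matrix-valued coefficients.
\end{rmk}

\begin{thebibliography}{FGKRSU25}

\bibitem[AP06]{AP06} K. Astala and L. P\"aiv\"arinta. Calder\'on's inverse conductivity problem in the plane. \emph{Ann. of Math.} 163 (2006), 265--299.

\bibitem[BK92]{BK92} M. I. Belishev and Y. V. Kurylev. To the reconstruction of a Riemannian manifold via its spectral data (BC-method). \emph{Comm. Partial Differential Equations} 17 (1992), 767--804.

\bibitem[BS80]{BS80} M. Sh. Birman and M. Z. Solomyak. \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}. Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.

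\bibitem[Cal80]{Cal80} A. P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980, 65--73.

\bibitem[CK01]{CK01} B. Canuto and O. Kavian. Determining coefficients in a class of heat equations via boundary measurements. \emph{SIAM J. Math. Anal.} 32 (2001), 963--986.

\bibitem[CR16]{CR16} P. Caro and K. M. Rogers. Global uniqueness for the Calder\'on problem with Lipschitz conductivities. \emph{Forum Math. Pi} 4 (2016), e2.

\bibitem[CJLT26]{CJLT26} L. Chen, Y. Jiang, H. Liu and L. Tao. Determining $W^{1,2}$ conductivities for Calder\'on's problem in $\R^n$. arXiv:2610.01529.

\bibitem[Chr05]{Chr05} T. Christiansen. Several complex variables and the distribution of resonances in potential scattering. \emph{Comm. Math. Phys.} 259 (2005), 711--728.

\bibitem[CGRU23]{CGRU23} G. Covi, T. Ghosh, A. R\"uland and G. Uhlmann. A reduction of the fractional Calder\'on problem to the local Calder\'on problem by means of the Caffarelli--Silvestre extension. arXiv:2305.04227.

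\bibitem[DV14]{DV14} T.-C. Dinh and D.-V. Vu. Asymptotic number of scattering resonances for generic Schr\"odinger operators. \emph{Comm. Math. Phys.} 326 (2014), 185--208.

\bibitem[FGKRSU25]{FGKRSU25} A. Feizmohammadi, T. Ghosh, K. Krupchyk, A. R\"uland, J. Sj\"ostrand and G. Uhlmann. Fractional anisotropic Calder\'on problem with external data. arXiv:2502.00710.

\bibitem[FGKU21]{FGKU21} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann. Fractional anisotropic Calder\'on problem on closed Riemannian manifolds. arXiv:2112.03480.

\bibitem[FKU26]{FKU26} A. Feizmohammadi, K. Krupchyk and G. Uhlmann. Fractional Calder\'on problem with a potential. arXiv:2610.06766.

\bibitem[GSU20]{GSU20} T. Ghosh, M. Salo and G. Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem[GU21]{GU21} T. Ghosh and G. Uhlmann. The Calder\'on problem for nonlocal operators. arXiv:2110.09265.

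\bibitem[HT13]{HT13} B. Haberman and D. Tataru. Uniqueness in Calder\'on's problem with Lipschitz conductivities. \emph{Duke Math. J.} 162 (2013), 497--516.

\bibitem[H\"ah96]{Hah96} P. H\"ahner. A periodic Faddeev-type solution operator. \emph{J. Differential Equations} 128 (1996), 300--308.

\bibitem[HSY92]{HSY92} B. R. Hunt, T. Sauer and J. A. Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem[Isa88]{Isa88} V. Isakov. On uniqueness of recovery of a discontinuous conductivity coefficient. \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

\bibitem[LLR20]{LLR20} R.-Y. Lai, Y.-H. Lin and A. R\"uland. The Calder\'on problem for a space-time fractional parabolic equation. \emph{SIAM J. Math. Anal.} 52 (2020), 2655--2688.

\bibitem[LLU22]{LLU22} C.-L. Lin, Y.-H. Lin and G. Uhlmann. The Calder\'on problem for nonlocal parabolic operators. arXiv:2209.11157.

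\bibitem[LLU23]{LLU23} C.-L. Lin, Y.-H. Lin and G. Uhlmann. A nonlocal-to-local transfer principle for parabolic Calder\'on problems. arXiv:2308.09654.

\bibitem[MS02]{MS02} A. Melin and J. Sj\"ostrand. Determinants of pseudodifferential operators and complex deformations of phase space. \emph{Methods Appl. Anal.} 9 (2002), 177--237.

\bibitem[NSU88]{NSU88} A. Nachman, J. Sylvester and G. Uhlmann. An $n$-dimensional Borg--Levinson theorem. \emph{Comm. Math. Phys.} 115 (1988), 595--605.

\bibitem[Ope26a]{Ope26a} OpenAI. Nonuniqueness for bounded measurable scalar conductivities in three dimensions. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ope26b]{Ope26b} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ran95]{Ran95} T. Ransford. \emph{Potential theory in the complex plane}. Cambridge University Press, 1995.

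\bibitem[Rie38]{Rie38} M. Riesz. Int\'egrales de Riemann--Liouville et potentiels. \emph{Acta Sci. Math. (Szeged)} 9 (1938), 1--42.

\bibitem[Sim05]{Sim05} B. Simon. \emph{Trace ideals and their applications}, second edition. American Mathematical Society, 2005.

\bibitem[SU91]{SunU91} Z. Sun and G. Uhlmann. Generic uniqueness for an inverse boundary value problem. \emph{Duke Math. J.} 62 (1991), 131--155.

\bibitem[SU87]{SU87} J. Sylvester and G. Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.} 125 (1987), 153--169.

\bibitem[Tat95]{Tat95} D. Tataru. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\bibitem[Tho73]{Tho73} L. E. Thomas. Time dependent approach to scattering from impurities in a crystal. \emph{Comm. Math. Phys.} 33 (1973), 335--343.

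\bibitem[UZ26]{UZ26} G. Uhlmann and P. Zimmermann. Fractional Calder\'on problem with $L^\infty$-conductivities. arXiv:2610.17524.

\bibitem[Zwo12]{Zwo12} M. Zworski. \emph{Semiclassical analysis}. American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
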